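# The $S$ Parameter in Holographic Theories of Electroweak Symmetry Breaking with and without Doubly Charged Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the warped Higgsless theory the oblique parameter $S$ is positive, and it is too large if the theory is weakly coupled. Positivity has been proved for several specific gauge and Higgs sectors, and has been expected to hold in every calculable model with elementary fermions. We consider custodially symmetric two-derivative gauge theories in four or five dimensions, with any compact gauge group, geometry, boundary conditions and scalar potential. If no boson has custodial isospin two, we prove at tree level that
$$16\pi v^4\sum_n g_n^2/m_n^4\;\le\; S\;\le\; 4\pi v^2\sum_n 1/m_n^2 ,$$
where $m_n$ are the masses of the vector resonances and $g_n$ their couplings to longitudinal $W$ pairs. If no scalar couples to $W$ pairs, we also obtain $S\ge \pi^3/(4\sum_n g_n^2)$. All three constants are optimal. Tree-level unitarity up to 2 TeV without a Higgs boson then requires $S>1.3$. The condition on isospin cannot be dropped. We construct a weakly coupled, ghost-free and nearly Higgsless warped model, with a single doubly charged scalar, in which $S$ is zero or negative.

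## 1 Introduction

Any strong dynamics that takes part in electroweak symmetry breaking has to explain why the oblique parameter $S$ [1] is small. Warped extra dimensions make this question calculable. For the Higgsless theory of Ref. [2], Burdman and Nomura [3] found, in the absence of TeV-brane kinetic terms,
$$S=\frac34\,\frac N\pi,\qquad N=\frac{16\pi^2}{(g_L^2+g_R^2)k}.\tag{1}$$
Here $g_{L,R}$ are the 5D gauge couplings, $k$ is the AdS curvature, and $N$ measures the size of the dual gauge group. Weak coupling means large $N$. They concluded that one must either extend the model or give up calculability.

Later work showed that many extensions do not help. For a bulk $SU(2)_L\times SU(2)_R$ theory, $S$ is positive for any metric [4], and also for any gauge kinetic functions or bulk Higgs profile [5,6]. For linear moose models, unitarity requires $S\gtrsim 1/2$ [7]. For parity-symmetric $SU(n)\times SU(n)$ models with a bifundamental scalar, $S>5\Lambda_5/(6\sqrt2\,\pi m_1)$, where $\Lambda_5$ is the redshifted cutoff and $m_1$ the lowest resonance mass [8]. The authors of Ref. [6] suggested that $S$ is positive in all calculable extra-dimensional models with fermions on the Planck brane. Each of these proofs, however, starts from a particular gauge group and pattern of symmetry breaking.

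In this paper we treat all compact gauge groups and all custodially symmetric patterns of breaking together. Our main result is that, if no boson has custodial isospin two, then
$$16\pi v^4\sum_n\frac{g_n^2}{m_n^4}\;\le\;S\;\le\;4\pi v^2\sum_n\frac1{m_n^2}.\tag{2}$$
The hypothesis holds in particular when no boson has electric charge $|Q|\ge2$. Here $v\simeq246$ GeV, the sums run over the isotriplet vector resonances, and $g_n$ is the coupling of a resonance to two Goldstone bosons. Higgs bosons, elementary or composite, are allowed. We use Eq. (2) to turn the conflict between weak coupling and small $S$ into inequalities that hold throughout this class.

We also show that positivity fails outside the class. Adding one $SU(2)$ gauge group and one scalar multiplet on the TeV brane of Ref. [3], and keeping the brane expectation values finite, gives $S\le0$ at arbitrarily large $N$. Throughout the paper, $S$ means the tree-level slope of the $W^3B$ vacuum polarization at zero momentum, and we work at leading order in the electroweak couplings.

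Section 2 explains the origin of the known positivity results and the obstacle to generalizing them. Section 3 defines the theories, and section 4 derives the bounds. The model with vanishing $S$ is given in section 5, and we conclude in section 6. Two appendices contain the group theory and the scattering amplitude.

## 2 Holography and the Sign of $S$

Consider first a collection of $SU(2)$ gauge groups with couplings $\hat g_i$, linked by bidoublets. The mass term for a gauge field profile $X_i$ is $\sum_{i<j}c_{ij}(X_i-X_j)^2$, with $c_{ij}\ge0$. This is the power dissipated in a circuit with conductances $c_{ij}$ and voltages $X_i$. (A related mechanical analogy was developed in Ref. [9].) Hold the $SU(2)_L$ terminal at voltage 1 and the $SU(2)_R$ terminal at 0, and let $x_i$ be the resulting voltages. Then
$$S=16\pi\sum_i\frac{x_i(1-x_i)}{\hat g_i^2}.\tag{3}$$
This is non-negative because every voltage in a passive circuit lies between those of the terminals.

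For a single chain more is known. The upper bound in Eq. (2) is then an equality [7]. The lower bound can be read off from the low-energy constants computed in Refs. [10,11].

In a general theory there is no evident circuit. The voltage takes values in a Lie algebra, its direction can rotate along the extra dimension, and the mass term need not have the above form. Nor does positivity of the mass matrix suffice. Negative $S$ can be obtained in nonlinear sigma models with terms that are nonlocal in theory space [11]. It can also be obtained from different effective metrics for the vector and axial fields [12], although the scan of Ref. [6] found $S>0$ whenever the operator responsible has its natural size. The standard remedy, delocalizing the fermions [13], leaves the gauge contribution positive and cancels it against vertex corrections.

We will see that, in the absence of isospin two, the voltage defines its own circuit. At each point it selects a set of commuting $SU(2)$ subgroups, and the conductances among them are non-negative. Isospin two allows a negative conductance. A similar exception is known for Higgs couplings, whose enhancement requires doubly charged states [14].

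## 3 The Theories

Spacetime is 4D Minkowski space times a compact space, with coordinate $y$, made of finitely many intervals and of the branes on which they end. The case with no interval is an ordinary 4D gauge theory. Each interval and each brane carries a compact gauge algebra, and scalars in a linear orthogonal representation of it.

Boundary conditions are given by a homomorphism from the algebra of a brane into that of each adjacent interval. The bulk field $A_\mu$ ends on the image of the brane field. This describes breaking to any subgroup, as well as gauge groups confined to a brane.

The algebra of one brane, the Planck brane, has a summand $su(2)_L\oplus su(2)_R$. Its gauge fields are the sources, $W^a_\mu$ for $T^L_a$ and $B_\mu$ for $T^R_3$. The light fermions couple only to the sources. Color and the usual $U(1)_X$ are unbroken spectators, which we omit.

The allowed gauge field profiles $X(y)$ form a real Lie algebra $\mathfrak g$ under the pointwise commutator. Let $b(X)\in su(2)_L\oplus su(2)_R$ be the source part of $X$, and let $\mathfrak g_0$ be the ideal on which $b=0$. We collect all 4D scalars into $\Psi=(A_5,\phi)$. The Lagrangian is
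$$\mathcal L=-\tfrac14\langle F_{\mu\nu},F^{\mu\nu}\rangle-\tfrac12(D_\mu\Psi,D^\mu\Psi)-\mathcal V(\Psi),\tag{4}$$
where $D_\mu A_5\equiv F_{\mu5}$, and $\mathcal V$ contains the potentials and the $y$-gradients of $\phi$.

Each of the two inner products is a bulk integral plus a sum over branes of local forms that are gauge invariant, non-negative and field independent. Warp factors, position-dependent couplings and brane kinetic terms are all contained in them. We take $\langle\ ,\ \rangle$ to be definite on $\mathfrak g_0$. Gravity is not dynamical.

The gauge variation of the vacuum is $\delta X=(-D_yX,\,X\phi)$, evaluated on the background. It obeys
$$\delta[X,Y]=X\,\delta Y-Y\,\delta X,\tag{5}$$
where $X$ acts on $A_5$ components by the commutator. We make three assumptions.

(i) There is a custodial symmetry. That is, there are $I_a\in\mathfrak g$ with $[I_a,I_b]=\epsilon_{abc}I_c$, $\delta I_a=0$ and $b(I_a)=T^L_a+T^R_a$. We call it isospin.

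(ii) All isotriplet vector resonances are massive.

(iii) No gauge field or scalar, in the bulk or on a brane, has isospin two.

The gauge fields satisfy (iii) for any $SU(n)$ or $Sp(n)$ whose fundamental contains only isodoublets and singlets. They also satisfy it for $SO(n)$ with the standard $SO(4)$ embedding, as in the minimal composite Higgs model [15].

A triplet $X$ is a set of three profiles with $[I_a,X_b]=\epsilon_{abc}X_c$. We write $1$ for the triplet $I$, and define
$$\langle X,Y\rangle=\langle X_3,Y_3\rangle,\qquad E(X,Y)=(\delta X_3,\delta Y_3).$$
The resonances are an orthonormal basis $\psi_n$ of the triplets in $\mathfrak g_0$, with $E(\psi_n,X)=m_n^2\langle\psi_n,X\rangle$ for all such triplets $X$.

Let $x$ be the triplet that minimizes $E(x,x)$ subject to $b(x)=T^L$. It is the zero-momentum wavefunction of the $W$ source, and satisfies
$$(\delta x_a,\delta X)=0\qquad\text{for all }X\in\mathfrak g_0.\tag{6}$$
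At zero momentum the classical gauge field is $W^a_\mu x_a+B_\mu(I_3-x_3)$. Its $O(p^2)$ correction lies in $\mathfrak g_0$, so by Eq. (6) it affects the action only at $O(p^4)$. Substituting into Eq. (4) and using the definitions in Appendix A of Ref. [3], we find
$$v^2=4E(x,x),\qquad S=16\pi\langle x,1-x\rangle,\qquad T=U=0.\tag{7}$$
These formulas do not use (iii). Our $v$ is $\sqrt2$ times that of Ref. [3].

## 4 Electroweak Corrections for a General Gauge Group

### 4.1 Structure of the corrections

The isospin-one part of the commutator defines a product of triplets,
$$(X\circ Y)_c=\tfrac12\epsilon_{abc}[X_a,Y_b].$$
It is commutative, with unit $1$. Appendix A shows that under (iii) the powers of $x$ are unambiguous. Every polynomial $f$ therefore defines a triplet $f(x)\in\mathfrak g$, and
$$b(f(x))=f(1)\,T^L+f(0)\,T^R.\tag{8}$$

Appendix A also constructs positive measures $\mu$ on $\mathbb R$ and $\nu$ on $\mathbb R^2$, of bounded support, such that for all polynomials $f$ and $h$
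$$\langle f(x),h(x)\rangle=\int f(\xi)h(\xi)\,d\mu,\tag{9}$$
$$E(f(x),h(x))=\frac{v^2}4\int f[\xi,\eta]\,h[\xi,\eta]\,d\nu.\tag{10}$$
Here
$$f[\xi,\eta]=\frac{f(\xi)-f(\eta)}{\xi-\eta}=\int_0^1d\theta\,f'(\theta\xi+(1-\theta)\eta).$$
In the language of section 2, $\mu$ describes the gauge kinetic terms at voltage $\xi$. The measure $\nu$ describes the power dissipated between voltages $\xi$ and $\eta$.

The same objects determine the couplings of the Goldstone bosons. Put $q(\xi)=\xi(1-\xi)$. Let $a_h$ be the coupling of an isosinglet scalar $h$ to $W$ pairs, in units of the standard model Higgs coupling. Appendix B gives
$$g_n=\frac{2m_n^2}{v^2}\langle\psi_n,q(x)\rangle,\qquad a^2\equiv\sum_ha_h^2=\int(\xi-\eta)^2d\nu.\tag{11}$$

We now show that all voltages lie in $[0,1]$. By Eq. (8), the triplet $f(x)-f(0)-(f(1)-f(0))x$ belongs to $\mathfrak g_0$. Equation (6) then gives
$$E(x,f(x))=\frac{v^2}4\,(f(1)-f(0)).$$
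With $P=f'$, Eq. (10) turns this into
$$\int d\nu\int_0^1d\theta\,P(\theta\xi+(1-\theta)\eta)=\int_0^1P(\xi)\,d\xi\tag{12}$$
for every polynomial $P$. Take $P=(2\xi-1)^{2l}$. The right side tends to zero as $l\to\infty$. The left side would diverge if $\nu$ had any weight outside $[0,1]^2$. Hence $\nu$ is supported in that square.

Next take $f=q(\xi)(2\xi-1)^l$. Then $f(x)\in\mathfrak g_0$, and $|f'|\le1+l/2$ on $[0,1]$. Equations (9) and (10) give
$$m_1^2\int q^2(2\xi-1)^{2l}d\mu\le E(f(x),f(x))\le\frac{v^2}4\Big(1+\frac l2\Big)^2,$$
where $m_1>0$ by (ii). Any weight of $\mu$ outside $[0,1]$ would make the left side grow exponentially with $l$. Hence $\mu$ is supported in $[0,1]$.

We will also need a sum rule. Define $w_n=3v^2g_n^2/m_n^2$. Equations (10) and (11) give
$$\sum_nw_n=\frac{12}{v^2}E(q(x),q(x))=3\int(1-\xi-\eta)^2d\nu.$$
For $f=3\xi-6\xi^2+4\xi^3$ one has $f[\xi,\eta]=(\xi-\eta)^2+3(1-\xi-\eta)^2$, and $f(1)-f(0)=1$. Equation (12) therefore implies
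$$a^2+\sum_nw_n=1.\tag{13}$$
This is the known condition for the cancellation of the $E^2$ growth in $WW$ scattering [16], and so provides a check on the construction.

### 4.2 Bounds on the $S$ parameter

By Eqs. (7) and (9), $S=16\pi\int q\,d\mu$. On $[0,1]$ we have $0\le q\le1/4$, so
$$S\ge64\pi\int q^2d\mu=64\pi\sum_n\langle\psi_n,q(x)\rangle^2=16\pi v^4\sum_n\frac{g_n^2}{m_n^4}.$$
This is the lower bound in Eq. (2). Together with Eq. (13), it shows that $S$ is strictly positive unless Higgs bosons alone unitarize $WW$ scattering.

For the upper bound, let $f_l$ ($l\ge1$) be the polynomials that vanish at 0 and 1 and whose derivatives are the orthonormal Legendre polynomials on $[0,1]$. Parseval's identity for the indicator function of $[0,\xi]$ gives $\sum_lf_l(\xi)^2=q(\xi)$.

The Cauchy–Schwarz inequality in $\theta$, followed by Eq. (12), gives
$$E(f(x),f(x))\le\frac{v^2}4\int_0^1f'^2d\xi .$$
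For any finite sum $f=\sum c_lf_l$ we thus have $E(\psi_n,f(x))^2\le\frac14m_n^2v^2\sum c_l^2$. It follows that $\sum_lE(\psi_n,f_l(x))^2\le\frac14m_n^2v^2$. Therefore
$$\frac S{16\pi}=\sum_{l,n}\langle\psi_n,f_l(x)\rangle^2=\sum_{l,n}\frac{E(\psi_n,f_l(x))^2}{m_n^4}\le\frac{v^2}4\sum_n\frac1{m_n^2},$$
which completes the proof of Eq. (2).

Neither constant can be improved. Take one $SU(2)$ group with coupling $\hat g$, joined to $SU(2)_L$ and to $SU(2)_R$ by bidoublets with equal expectation values. Then $x=1/2$ on this group, $m_1=\hat gv$ and $g_1=\hat g/2$. All three members of Eq. (2) equal $4\pi/\hat g^2$.

Every term in the lower bound is non-negative, so no cancellation among resonances can hide a state that couples to $W$ pairs. For instance, a tree-level $S\le0.1$ requires $|g_n|\le0.74\,(m_n/{\rm TeV})^2$ for each $n$, whatever the Higgs sector.

### 4.3 Comparison with the requirement of weak coupling

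Equation (1) says that $S$ is inversely proportional to the square of the resonance coupling. To state this in general, define $g_*^2=\sum_ng_n^2$. Equation (13) and the Cauchy–Schwarz inequality give
$$1-a^2\le3v^2g_*\Big(\sum_n\frac{g_n^2}{m_n^4}\Big)^{1/2}.$$
Combining this with Eq. (2), we obtain
$$S\ge\frac{16\pi}9\,\frac{(1-a^2)^2}{g_*^2}.\tag{14}$$
This is optimal for every $1/4\le a^2<1$. To see this, add to the last example a bidoublet joining $SU(2)_L$ directly to $SU(2)_R$, and let it supply a fraction $1-\gamma$ of $v^2$. Then $g_*=\gamma\hat g/2$, $1-a^2=3\gamma/4$ and $S=4\pi/\hat g^2$.

In a strictly Higgsless theory, $a=0$, the bound can be strengthened. Equation (11) confines $\nu$ to the diagonal, and Eq. (12) says that it is uniform there. If $f(0)=f(1)=0$, it follows that
$$\sum_ng_n\langle\psi_n,f(x)\rangle=\frac2{v^2}E(q(x),f(x))=\frac12\int_0^1q'f'd\xi=\int_0^1f\,d\xi .$$
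If also $f^2\le q$ on $[0,1]$, the left side is at most $g_*(S/16\pi)^{1/2}$.

Choose $f$ to be $q$ times a partial sum of the binomial series for $q^{-1/2}=2[1-(1-2\xi)^2]^{-1/2}$. These polynomials increase to $\sqrt q$, whose integral is $\pi/8$. We conclude that
$$S\ge\frac{\pi^3}{4g_*^2}\qquad(a=0).\tag{15}$$

To see that this is optimal, take a single $SU(2)$ on an interval with the two sources at its ends, and use $\xi=x(y)$ as the coordinate. Then $d\mu=\varrho(\xi)d\xi$, where the warp factor can be chosen to give any positive $\varrho$. The couplings are $g_n=\int\psi_nd\xi$, so completeness gives $g_*^2=\int d\xi/\varrho$. Equality in Eq. (15) is approached as $\varrho$ tends to a multiple of $q^{-1/2}$.

The model of Ref. [3] with $g_L=g_R$ has $Sg_*^2=3\pi$. Thus no change of geometry, gauge group or boundary conditions that respects (i)–(iii) and keeps $a=0$ can lower its $S$ by more than 18% at fixed $g_*$.

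We can also express weak coupling through unitarity. Suppose that no scalar of mass at or below $\Lambda$ couples to $W$ pairs. Let $t_0$ be the tree-level $I=J=0$ partial wave for Goldstone scattering at $\sqrt s=\Lambda$, and put $r=\Lambda^2/16\pi v^2$. Appendix B shows that
$$t_0\ge r\Big[a^2+\sum_nw_n\,\varphi\big(\Lambda^2/m_n^2\big)\Big],\tag{16}$$
where
$$\varphi(z)=\frac23\int_0^1\frac{2-\tau}{1+z\tau}\,d\tau=\frac2{3z}\Big[\Big(2+\frac1z\Big)\ln(1+z)-1\Big].$$
The function $\varphi$ is convex and decreasing, with $\varphi(0)=1$. The weights in Eq. (16) sum to one, and Eq. (2) gives $\sum_nw_n\Lambda^2/m_n^2\le3rS$. By Jensen's inequality, the unitarity condition $t_0\le1/2$ requires
$$r\,\varphi(3rS)\le\tfrac12.\tag{17}$$
Evaluating the closed form of $\varphi$ gives the following limits.

| $\Lambda$ | 1.5 TeV | 2 TeV | 3 TeV | 5 TeV |
|---|---|---|---|---|
| $S$ must exceed | 0.56 | 1.3 | 2.3 | 3.5 |

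Conversely, the criterion $S\le1/\pi$ used in Ref. [3] forces $\Lambda<1.4$ TeV. With no resonances at all the limit is 1.23 TeV.

Equation (17) is an improvement even for linear models. The relation $S\ge4\pi v^2/m_1^2$ of Ref. [7], inserted in Eq. (16), would give $\varphi(4rS)$ in place of $\varphi(3rS)$. Our limit on $S$ is therefore larger by a factor $4/3$.

## 5 A Warped Model with Vanishing $S$

### 5.1 Basic structure

We now drop assumption (iii). We keep the bulk and the Planck brane of Ref. [3]. The metric is $ds^2=e^{-2ky}dx^2+dy^2$ with $0\le y\le\pi R$, and $k'=ke^{-\pi kR}$. We neglect terms of order $(k'/k)^2$.

On the TeV brane the gauge group is $SU(2)_L\times SU(2)_R\times SU(2)_K$. The last factor is a 4D gauge group with coupling $g_K$. The brane carries two real scalar multiplets,
$$H({\bf2},{\bf2},{\bf1}),\qquad\Phi({\bf2},{\bf3},{\bf2}).$$
The field $H$ is that of Ref. [3], so its Yukawa couplings can be retained. Its expectation value is now finite, as in Ref. [17].

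We write $H$ and $\Phi_a$, where $a$ is the $SU(2)_R$ index, as real multiples of $SU(2)$ matrices, and define $|M|^2=\frac12{\rm tr}\,M^\dagger M$. With the warp factor absorbed, the kinetic terms are $-\frac12|D_\mu H|^2-\frac12\sum_a|D_\mu\Phi_a|^2$. We take the invariant quartic potential
$$\mathcal V=\lambda_1\big(|H|^2-f_H^2\big)^2+\lambda_2\sum_{a,b}\Big|\Phi_a\Phi_b^\dagger-\frac{f_\Phi^2}{3f_H^2}H\sigma_a\sigma_bH^\dagger\Big|^2,\tag{18}$$
with $\lambda_{1,2}>0$.

The symmetry can be used to make $H$ proportional to the unit matrix and $\Phi_3$ proportional to $i\sigma_3$. The vanishing of the first term, and of the $(3,3)$, $(1,3)$ and $(2,3)$ entries of the second, then fixes the remaining ten fields:
$$H=f_H,\qquad\Phi_a=\frac{f_\Phi}{\sqrt3}\,i\sigma_a .$$
At this point $\mathcal V=0$. The same conditions fix the ten fields at linear order. The vacuum is therefore the unique global minimum up to symmetry, and all ten physical scalars are massive.

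This vacuum preserves the diagonal $SU(2)$. The physical scalars are two singlets, a triplet and a quintet. The quintet is the only field that violates (iii).

### 5.2 Oblique parameters of the model

A triplet profile now consists of two functions $X_{L,R}(\zeta)$ and a number $X_K$, where $\zeta=e^{2k(y-\pi R)}$ runs from 0 to 1. Define
$$\alpha=X_L(1)-X_R(1),\qquad\beta=X_K-X_R(1).$$
After subtracting an isospin rotation, the variation of $\Phi$ is $-\frac i2(\alpha\sigma_3\Phi_a-\beta\Phi_a\sigma_3)$. Its squared norm is $\frac1{12}f_\Phi^2[(\alpha-\beta)^2+2(\alpha+\beta)^2]$. Hence
$$E(X,X)=\sum_{i=L,R}\frac{2k'^2}{g_i^2k}\int_0^1(\partial_\zeta X_i)^2d\zeta+\frac{f_H^2}4\alpha^2+\frac{f_\Phi^2}3(\alpha^2+\beta^2)-\frac{f_\Phi^2}{12}(\alpha-\beta)^2,\tag{19}$$
$$\langle X,X\rangle=\sum_{i=L,R}\frac1{2g_i^2k}\int\frac{d\zeta}\zeta X_i^2+\frac{X_K^2}{g_K^2}.\tag{20}$$
We have omitted the Planck-brane kinetic terms, which do not contribute to $S$. The form $E$ is non-negative, but its last term is a negative conductance between $L$ and $K$.

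Minimizing over $\beta$ gives $\beta=-\alpha/3$. The brane terms then reduce to $C_b\alpha^2$, and the bulk terms to $C_0(1-\alpha)^2$, where
$$C_b=\frac{f_H^2}4+\frac{2f_\Phi^2}9,\qquad C_0=\frac{2k'^2}{(g_L^2+g_R^2)k}.$$
The minimum is at $\alpha=C_0/(C_0+C_b)$, and $\alpha$ denotes this value from now on. It gives $v^2=4\alpha C_b=4(1-\alpha)C_0$. With $p=g_R^2/(g_L^2+g_R^2)$, the profile is
$$x_L=1-(1-\alpha)(1-p)\zeta,\qquad x_R=(1-\alpha)p\,\zeta,\qquad x_K=(1-\alpha)p-\frac\alpha3.$$
Equation (7) now yields $T=U=0$ and
$$S=\frac{(1-\alpha)(3+\alpha)}4\,\frac N\pi+\frac{16\pi}{g_K^2}\,x_K(1-x_K).\tag{21}$$

The first term reproduces Eq. (1) as $\alpha\to0$. The second is negative whenever $\alpha>3p/(1+3p)$. In that region $S$ passes through zero and becomes negative as $g_K$ is lowered, that is, as the new interaction is made weaker.

### 5.3 Higgs couplings and resonance masses

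We finally check that $S=0$ requires neither a standard Higgs boson nor a parametrically light vector. The couplings of the two singlets are
$$\frac{\partial v}{\partial f_H}=\frac{\alpha^2f_H}v,\qquad\frac{\partial v}{\partial f_\Phi}=\frac{8\alpha^2f_\Phi}{9v}.$$
For $0<\alpha\le1/2$, consider the family
$$p=\frac\alpha{6(1-\alpha)},\qquad f_H^2=\frac89f_\Phi^2,\qquad g_K^2=\frac{16\pi^2}N\,\frac{\alpha(6+\alpha)}{9(1-\alpha)(3+\alpha)}.$$
It has $x_K=-\alpha/6$, and for every $N$
$$S=T=U=0,\qquad a^2=\frac{17}{18}\,\alpha^3.\tag{22}$$
At $\alpha=1/2$, for example, $g_R^2=g_L^2/5$ and $a^2\simeq0.12$. Smaller $\alpha$ brings the model arbitrarily close to being Higgsless.

To bound the masses, let $X$ be a triplet in $\mathfrak g_0$. Since $X_i(\zeta)^2\le\zeta\int(\partial_\zeta X_i)^2d\zeta$, the bulk part of Eq. (20) is at most $E/4k'^2$. Minimizing the $\Phi$ terms of Eq. (19) at fixed $\beta$ gives
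$$E\ge\frac{C_0}p\,X_R(1)^2+\frac{C_b}2\,\beta^2 .$$
Since $X_K=X_R(1)+\beta$, this implies $X_K^2\le(p/C_0+2/C_b)E$. Altogether,
$$\frac1{m_1^2}\le\frac1{k'^2}\Big[\frac14+\frac{39}4\,\frac{3+\alpha}{6+\alpha}\Big]\le\frac{11}{2k'^2}.$$
Every triplet resonance is thus heavier than $0.4\,k'$, uniformly in $\alpha$ and $N$.

If we take $\lambda_{1,2}\propto1/N$ at fixed $\alpha$ and $k'$, a rescaling of the scalars makes the whole action of this sector proportional to $N$. Loops are then suppressed by $1/N$, as in Ref. [3]. The negative term in Eq. (21) is of order $N$, unlike the negative loop contributions of exotic multiplets [18].

Negative $S$ occupies an open region of parameter space, while $|S|\lesssim1/\pi$ requires adjusting $g_K^2$ to a relative accuracy of order $1/N$. In practice the measured electroweak couplings limit the size of $(N/p)\ln(k/k')$, much as they limit $N\ln(k/k')$ in the minimal model.

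## 6 Conclusions and Discussion

The large positive $S$ of Ref. [3] reflects a property of every theory of the form (4) that has custodial symmetry, massive triplet resonances and no boson of isospin two. In all such theories $S$ obeys the optimal bounds (2), and weak coupling without a Higgs boson implies Eqs. (15) and (17). Enlarging the gauge group, adding throats or branes, breaking parity and changing boundary conditions cannot evade these bounds unless isospin two is introduced.

One scalar quintet is enough to evade them. The model of section 5 shows that the positivity suggested in Ref. [6] is not a general property of calculable theories. We offer it as a counterexample and have not fitted it to data. Its nearly Higgsless region is incompatible with the observed Higgs couplings. The region $\alpha\simeq1$, $f_\Phi\ll f_H$ has $a\simeq1$ and also allows either sign of $S$. A study of it would have to include direct searches and the $O(p^4)$ oblique parameters [19].

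Our bounds do not cover loop corrections, higher-dimension operators, delocalized fermions, or sectors that break custodial symmetry, some of which are treated in Ref. [7]. We have also not determined whether doubly charged vectors can make $S$ negative when there is no physical doubly charged scalar.

**Note added:** Judging from its title and references, the recent preprint [20] concerns related questions of sign. We have not had access to its text and cannot assess the overlap.

## Appendix A

In this appendix we derive Eqs. (9) and (10). The product $\circ$ is the Jordan product of Tits' construction [21]. The chain rule below is analogous to that for noncommutative Dirichlet forms [22]. We prove directly what we need.

The commutator of two triplets transforms as ${\bf3}\otimes{\bf3}$. By (iii) its symmetric traceless part vanishes, so
$$[X_a,Y_b]=\epsilon_{abc}(X\circ Y)_c+\delta_{ab}\{X,Y\}.\tag{A1}$$
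The singlet $\{X,Y\}$ is antisymmetric, and $\{1,X\}=0$. The Jacobi identities for $(X_1,Y_2,Z_3)$ and for $(X_1,Y_1,Z_2)$ read
$$\{X,Y\circ Z\}+\{Y,Z\circ X\}+\{Z,X\circ Y\}=0,\tag{A2}$$
$$[\{X,Y\},Z_2]=\big(Y\circ(X\circ Z)-X\circ(Y\circ Z)\big)_2.\tag{A3}$$

Define $x^0=1$ and $x^n=x\circ x^{n-1}$. We show by induction on $d=m+n$ that
$$x^m\circ x^n=x^d,\qquad\{x^m,x^n\}=0.$$
Both statements are clear for $d\le2$, and the first is clear for $n\le1$. If $n\ge2$, then $\{x^m,x\}=0$ by the inductive hypothesis, and Eq. (A3) gives
$$x^m\circ x^n=x\circ(x^m\circ x^{n-1})=x^d.$$
Now put $B_m=\{x^m,x^{d-m}\}=-B_{d-m}$. Equation (A2) for $(x^m,x,x^{d-m-1})$ gives $B_{m+1}=B_m+B_1$, so $B_m=mB_1$. Since $B_d=0$, all the $B_m$ vanish.

Fix a point $y$, in the bulk or on a brane. The polynomials in $x(y)$ form a finite-dimensional commutative associative algebra. Multiplication by $x$ is symmetric with respect to any positive invariant form on the local gauge algebra, because
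$$\langle[x_1,Y_2],Z_3\rangle=-\langle Y_2,[x_1,Z_3]\rangle=\langle Y_2,(x\circ Z)_2\rangle .$$
Its minimal polynomial therefore has simple real roots $\xi_i$. They are bounded uniformly in $y$, since $x$ is continuous on a compact space.

Lagrange interpolation gives polynomials $e_i$ in $x(y)$ such that
$$e_i\circ e_j=\delta_{ij}e_i,\qquad\{e_i,e_j\}=0,\qquad\sum_ie_i=1,\qquad f(x)=\sum_if(\xi_i)e_i.$$
By Eq. (A1), the $e_i$ generate mutually commuting $su(2)$ algebras whose diagonal is isospin. Such algebras are orthogonal in any invariant form. Let $\mu$ assign to $\xi_i$ the local squared norm of $e_i$, summed over $i$ and integrated over $y$, including the branes. This gives Eq. (9).

Next decompose the scalars at $y$ under these $su(2)$ algebras. An irreducible representation with spins $j_i$ contains a sequence of isospins in unit steps, ending at $\sum j_i$. If it contains isospin one but not isospin two, then $\sum j_i=1$. It is thus either a vector of one $su(2)$ or a bidoublet of two.

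Accordingly, the triplet $\delta x$ splits into orthogonal pieces,
$$\delta x=\sum_{i\le j}\omega_{ij},$$
where $\omega_{ii}$ lies in vectors of the $i$th algebra, and $\omega_{ij}$ with $i<j$ lies in bidoublets of the $i$th and $j$th.

For any scalar triplet $\omega$, assumption (iii) allows us to write
$$X_a\omega_b=\epsilon_{abc}(X\circ\omega)_c+\delta_{ab}\,X\!\cdot\omega.\tag{A4}$$
A bidoublet is a vector of $SO(4)$. On it, $e_i+e_j$ rotates the triplet components among themselves, while $e_i-e_j$ rotates them into the singlet. Therefore
$$f(x)\circ\omega_{ij}=\frac{f(\xi_i)+f(\xi_j)}2\,\omega_{ij},\qquad|x\cdot\omega_{ij}|=\frac{|\xi_i-\xi_j|}2\,|\omega_{ij}|.\tag{A5}$$
These relations also hold for $i=j$.

Applying Eq. (5) to $[X_1,Y_2]$ gives the Leibniz rule
$$\delta(X\circ Y)=X\circ\delta Y+Y\circ\delta X.$$
It follows that $\delta(x^n)=\sum d_n(\xi_i,\xi_j)\,\omega_{ij}$, where $d_1=1$ and
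$$d_n(\xi,\eta)=\frac{\xi+\eta}2\,d_{n-1}(\xi,\eta)+\frac{\xi^{n-1}+\eta^{n-1}}2.$$
The solution is $d_n=(\xi^n-\eta^n)/(\xi-\eta)$. Hence
$$\delta f(x)=\sum_{i\le j}f[\xi_i,\xi_j]\,\omega_{ij}.\tag{A6}$$
We have differentiated only polynomials in $x$, and never the $e_i$ or $\xi_i$, so crossings of the $\xi_i(y)$ cause no difficulty.

Let $\nu$ assign to $(\xi_i,\xi_j)$ the weight $4|\omega_{ij}|^2/v^2$, summed over $i\le j$ and integrated over $y$. Equation (A6) then gives Eq. (10). The singlets $x\cdot\omega_{ij}$ lie in inequivalent representations and are mutually orthogonal, so Eq. (A5) also gives
$$(x\cdot\delta x,\;x\cdot\delta x)=\frac{v^2}{16}\int(\xi-\eta)^2d\nu.\tag{A7}$$

## Appendix B

In this appendix we derive Eqs. (11) and (16). We switch off the sources and choose the gauge in which the scalar fluctuation $\sigma$ is orthogonal to $\delta\mathfrak g$. The Goldstone bosons then appear as a pure-gauge $SU(2)_L$ source,
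$$V^a_\mu=\frac2v\partial_\mu\pi^a+\cdots,\qquad\partial_\mu V_\nu-\partial_\nu V_\mu=-V_\mu\times V_\nu.$$
Writing $A_\mu=V^a_\mu x_a+\rho_\mu$ with $\rho_\mu\in\mathfrak g_0$, we have
$$F_{\mu\nu}=\partial_\mu\rho_\nu-\partial_\nu\rho_\mu-(V_\mu\times V_\nu)^aq(x)_a+O(V\rho,\rho^2),$$
$$D_\mu\Psi=V_\mu^a\,\delta x_a+\delta\rho_\mu+\partial_\mu\sigma+A_\mu\sigma.$$

By Eq. (6) and the gauge condition, $\pi$ mixes with neither $\rho$ nor $\sigma$. Expand the triplet part of $\rho$ in the $\psi_n$, and put $q_n=\langle\psi_n,q(x)\rangle$. Apart from the free action for $\sigma$, the terms that contribute to $\pi\pi\to\pi\pi$ at tree level are
$$\mathcal L=-\Big[\frac{v^2}8-(x\cdot\delta x,\sigma)\Big]V_\mu^2-\sum_n\Big[\frac14\big(\partial_\mu\rho^n_\nu-\partial_\nu\rho^n_\mu-q_nV_\mu\times V_\nu\big)^2+\frac{m_n^2}2(\rho^n_\mu)^2\Big].\tag{B1}$$
After an integration by parts, the on-shell coefficient of $\rho^n_\mu\cdot(\pi\times\partial^\mu\pi)$ is $2m_n^2q_n/v^2$, up to a sign convention. This is the first formula in Eq. (11).

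The singlet $x\cdot\delta x=x_3\delta x_3$ lies entirely among the physical scalars. It is orthogonal to $\delta x_a$ by isospin. For $X\in\mathfrak g_0$, Eq. (5) gives
$$(\delta X,x_3\delta x_3)=-(\delta[x_3,X],\delta x_3)-(X\delta x_3,\delta x_3)=0,$$
where the first term vanishes by Eq. (6) and the second by antisymmetry.

Comparing Eq. (B1) with $-\frac{v^2}8V_\mu^2(1+2\sum_h a_hh/v)$, we obtain $a^2=16\,(x\cdot\delta x,x\cdot\delta x)/v^2$. With Eq. (A7), this is the second formula in Eq. (11).

Let $A(s,t,u)$ be the coefficient of $\delta^{ab}\delta^{cd}$ in the amplitude for $\pi^a\pi^b\to\pi^c\pi^d$. The term $V_\mu^2$ contributes $s/v^2$. Each singlet contributes $a_h^2s^2/[v^2(m_h^2-s)]$. Each vector contributes a contact term and an exchange term,
$$\frac{g_n^2}{m_n^4}\,(s-u)\Big[t+\frac{t^2}{m_n^2-t}\Big]+(t\leftrightarrow u).$$
Adding these and using Eq. (13), we find
$$A=\sum_h\frac{a_h^2}{v^2}\,\frac{m_h^2s}{m_h^2-s}+\sum_ng_n^2\Big[\frac{s-u}{m_n^2-t}+\frac{s-t}{m_n^2-u}\Big].\tag{B2}$$

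With $t=-\tau s$, the partial wave is
$$t_0=\frac1{32\pi}\int_0^1d\tau\,\big[3A(s,t,u)+A(t,s,u)+A(u,t,s)\big].$$
The $n$th vector gives
$$\frac{g_n^2}{8\pi}\int_0^1\frac{s(2-\tau)}{m_n^2+\tau s}\,d\tau=\frac s{16\pi v^2}\,w_n\,\varphi(s/m_n^2).$$
A singlet with $m_h^2>s$ contributes at least $a_h^2(3s+t+u)/v^2=2a_h^2s/v^2$ to the integrand, because $m_h^2z/(m_h^2-z)\ge z$ for all $z<m_h^2$. It therefore contributes at least $a_h^2s/16\pi v^2$ to $t_0$. Summing over all states at $s=\Lambda^2$ gives Eq. (16).
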